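# An Infinite Cascade of Exact Spectral Statistics in Generic Weakly Coupled Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The moments of the spectral form factor are known exactly for the strongly localised circuits of Bertini, Kos and Prosen, a fine-tuned family whose integrals of motion have finite support. For generic circuits at strong disorder, their numerics suggested three regimes, the last being Poissonian. Here we determine all moments for brickwork qubit circuits with an arbitrary two-body interaction of strength $J\to0$ and on-site disorder with an arbitrary density. We prove that there are infinitely many regimes. In each window $J^{-k}\ll t\ll J^{-k-1}$ every moment reaches a universal plateau, given by an explicit transfer matrix with entries 0 and 1. The result holds also when the thermodynamic limit is taken first, and localisation is not assumed. For the second moment we give all plateaux in closed form and, for Ising gates with Haar disorder, all crossover functions. On $2L$ qubits this moment becomes Poissonian only for $t\gg J^{-L}$.

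## I. Introduction

The spectral form factor (SFF) resolves the correlations of a spectrum by energy scale, and its higher moments detect structure that the average misses [2]. In interacting chains, exact calculations have relied on special features such as dual unitarity [3] or a large local dimension [4].

For localised systems, Bertini, Kos and Prosen [1] obtained an exact solution by placing the disorder on every second site of an Ising circuit. The local integrals of motion (LIOM) then have finite support, and the higher moments of the SFF exceed their Poisson values by factors exponential in the volume. They also studied generic circuits at small coupling $J$ numerically. There they found crossovers at times of order $J^{-1}$ and $J^{-2}$, with an intermediate plateau fitted by independent patches of size $\xi\approx3.45$. They proposed that generic many-body localised (MBL) systems have three regimes, of which the last is Poissonian.

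Several other works bear on the generic case. Chan, De Luca and Chalker [5] argued for exponentially large SFF fluctuations in the MBL phase by analysing uncoupled sites, perturbation theory and a phenomenological LIOM model. Garratt and Chalker [6] gave numerical evidence that the spatial transfer matrix of the average SFF has a unique leading eigenvalue in this phase. At infinite time and fixed size, the moments count resonances between sums of levels. Non-trivial resonances are absent for generic local Hamiltonians [7] and unavoidable for classical few-body ones [8], but these results do not locate any time scale.

Here we solve the generic problem at weak coupling, for all times polynomial in $1/J$ and all system sizes. There are two main steps. First, we find the exact perturbative order at which each multi-spin coupling between LIOM appears, and we prove that the leading coefficients cannot cancel. Second, we bound the characteristic polynomial of the spatial transfer matrix uniformly in $J$ and $t$. This controls the resonant regions that every long chain contains. Both steps use a finite-order version of the local diagonalisation familiar from Refs. [9,10].

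Section II defines the circuits and describes their quasienergies. Section III derives the plateaux. Section IV compares them with the picture of Ref. [1], and Sec. V concludes. The longer proofs are in four appendices.

## II. Setting

We take $N=2L\ge4$ qubits on the ring $\mathbb Z_N$, with bond $x$ joining sites $x$ and $x+1$. The Floquet operator is

$$
\mathbb U=\Big(\bigotimes_x w_x\Big)\prod_{x\ \mathrm{even}}e^{iJh^{\rm e}_{x,x+1}}\Big(\bigotimes_x u_x\Big)\prod_{x\ \mathrm{odd}}e^{iJh^{\rm o}_{x,x+1}} .\tag{1}
$$

Here $h^{\rm e}$ and $h^{\rm o}$ are fixed traceless Hermitian $4\times4$ matrices. We require only that neither is a sum of one-site operators. The pairs $(u_x,w_x)$ are independent and identically distributed, in one of two ways:

- **(I)** $(u_x,w_x)$ has a density on ${\rm SU}(2)^2$;
- **(II)** $w_x=u_x$, and $u_x$ has a density on ${\rm SU}(2)$.

This covers the generic Ising circuit of Ref. [1], where $h^{\rm e}=h^{\rm o}=Z\otimes Z$, whether or not its two half steps share the same disorder. It also covers the $XYZ$ circuit of Ref. [1] and the Heisenberg circuit of Ref. [6].

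Write $w_xu_x=g_xe^{i\phi_xZ}g_x^{-1}$ and $g'_x=u_xg_x$. In case (II) we choose $u_x=g_xe^{i\phi_xZ/2}g_x^{-1}$, so that $g'_x=g_xe^{i\phi_xZ/2}$. By Weyl's integration formula, the disorder can be generated by independent variables $\omega_x$ with a density. These are $(\phi_x,g_x,g_x')$ in case (I) and $(\phi_x,g_x)$ in case (II). After conjugation by $\bigotimes_x g_x$ we have

$$
\mathbb U=\mathbb U_0\prod_{x\ \mathrm{even}}e^{iJh_x}\prod_{x\ \mathrm{odd}}e^{iJh_x},\qquad \mathbb U_0=e^{i\sum_x\phi_xZ_x}.\tag{2}
$$

On odd bonds $h_x=(g_x\otimes g_{x+1})^{-1}h^{\rm o}(g_x\otimes g_{x+1})$. On even bonds the same formula holds with $g'$ and $h^{\rm e}$.

For almost every $\omega$ the operator $\mathbb U_0$ is non-degenerate. At fixed $N$ the eigenvalues $e^{iE(\sigma)}$ of $\mathbb U$, labelled by $\sigma\in\{\pm1\}^N$, are then analytic near $J=0$. We expand them in the usual LIOM form [11],

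$$
E(\sigma)=\sum_{A\subset\mathbb Z_N}E_A(J,\omega)\,\sigma_A,\qquad \sigma_A=\prod_{x\in A}\sigma_x .\tag{3}
$$

For $A\neq\emptyset$, let $\ell(A)$ be the number of sites in a shortest arc containing $A$. The sites of this arc outside $A$ are called *holes*. We define

$$
\kappa(A)=2\ell(A)-1-|A| ,\tag{4}
$$

which is the number of bonds in the arc plus the number of holes.

**Lemma 1.**

*(a) For every $A\ne\emptyset$ one has $E_A=J^{\kappa(A)}c_A(\omega)+O(J^{\kappa(A)+1})$.*

*(b) For every $j\ge0$, each non-trivial linear combination of the functions $\{c_A:\kappa(A)=j\}$ has non-zero gradient at almost every $\omega$.*

For example, $\sigma_1\sigma_2\sigma_3$ first appears at order $J^2$, $\sigma_1\sigma_3$ at order $J^3$, and $\sigma_1\sigma_4$ at order $J^5$ on a long ring. Parts (a) and (b) are proved in Apps. A and B.

## III. Spectral statistics

The moments of the SFF are

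$$
K_n(t,L)=\mathbb E\big[|{\rm tr}\,\mathbb U^t|^{2n}\big]={\rm tr}\,\mathbb T_n^L .\tag{5}
$$

The second equality is the standard space-time duality [1,3]. Expanding the odd gates of (1) in Pauli products turns ${\rm tr}\,\mathbb U^t$ into the trace of a product of $L$ independent matrices. The transfer matrix $\mathbb T_n$ is the average of $n$ copies of one such matrix tensored with $n$ conjugate copies. Its dimension is exponential in $t$.

The *$k$-th plateau limit*, for $k=0,1,2,\dots$, is any sequence of pairs $(J,t)$, with $J>0$ and $t$ an integer, such that

$$
J\to0,\qquad tJ^k\to\infty,\qquad tJ^{k+1}\to0 .\tag{6}
$$

To state the result, consider tuples $(\sigma^1,\dots,\sigma^n;\tau^1,\dots,\tau^n)$ of spin configurations and set

$$
m_A=\sum_{a=1}^n(\sigma^a_A-\tau^a_A).\tag{7}
$$

The *level* of a tuple is the least $\kappa(A)$ with $m_A\neq0$. It is infinite exactly when the $\tau$'s are a permutation of the $\sigma$'s. Let $\mathcal N_{n,k}(N)$ be the number of tuples of level greater than $k$.

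This count has a finite transfer matrix. Regard a tuple as a word whose letters are the $2n$ spins at each site. Call a word *admissible* if $m_A=0$ for every set $A$ of its positions with $\kappa(A)\le k$. Each constraint involves at most $k+1$ consecutive letters.

Let $\mathbb M_{n,k}$ be the matrix indexed by admissible words of length $k+1$. Its entry is 1 if the last $k$ letters of the first word are the first $k$ letters of the second, and 0 otherwise. Then

$$
\mathcal N_{n,k}(N)={\rm tr}\,\mathbb M_{n,k}^N\qquad(N>k).\tag{8}
$$

The letter with all spins $+1$ can be attached to either end of any admissible word. Indeed, including its site in $A$ leaves $m_A$ unchanged and increases $\kappa(A)$. Hence $\mathbb M_{n,k}$ is primitive and has a simple dominant eigenvalue $\Lambda_{n,k}>0$.

**Theorem 1.** *Fix $n\geq1$ and $k\geq0$, and take any circuit (1) in the $k$-th plateau limit.*

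*(a) For every $N$, $K_n(t,L)\to\mathcal N_{n,k}(N)$.*

*(b) Eventually along the sequence, $\mathbb T_n$ has a simple dominant eigenvalue $\Lambda^2$ with $\Lambda>0$, and*

$$
\Lambda\to\Lambda_{n,k},\qquad \big|\Lambda^{-N}K_n(t,L)-1\big|\le C\theta^N\quad\text{for all }N,\tag{9}
$$

*where $C$ and $\theta<1$ do not depend on $J$, $t$ or $N$.*

Thus $K_n^{1/N}\to\Lambda_{n,k}$ whether $N\to\infty$ is taken before, after or together with (6). The plateau values depend neither on the interaction nor on the disorder density.

*Proof of (a).* Inserting (3) in (5) gives

$$
K_n=\sum_{\rm tuples}\mathbb E\,e^{it\Delta},\qquad \Delta=\sum_A m_AE_A .
$$

Tuples of infinite level have $\Delta=0$. For a tuple of finite level $j$, Lemma 1 gives

$$
\Delta=J^j\big[\Delta_j+O(J)\big],\qquad \Delta_j=\sum_{\kappa(A)=j}m_Ac_A,\tag{10}
$$

with $\nabla\Delta_j\neq0$ almost everywhere.

The set on which $\mathbb U_0$ is non-degenerate and all these gradients are non-zero is open and has full measure. We may replace the density of $\omega$ by a smooth one with compact support in this set, because an $L^1$ error $\varepsilon$ changes $K_n$ by at most $4^{nN}\varepsilon$. On this support, (3) and (10) hold uniformly for small $J$, together with their derivatives in $\omega$.

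If $j>k$, then $t\Delta\to0$ and the tuple contributes 1. If $j\le k$, one integration by parts bounds its contribution by $O(1/tJ^j)\to0$. ∎

This argument says nothing about $N\to\infty$ at fixed $J$, where perturbation theory fails on a positive density of sites. For that we need the following estimate, proved in App. C.

**Lemma 2.** *Fix $n$ and $k$. There is an even integer $b\ge k+4$ with the following property. Define*

$$
F(z)=\det\big(1-z\mathbb T_n^{b/2}\big),\qquad \Phi_a(z)=\sum_{m\ge1}z^mK_n(t,mb/2+a),\quad 0\le a<b/2 .
$$

*Then the polynomials $F$ and $F\Phi_a$ are bounded on every disc $|z|\le R$, uniformly in $0<J\le1$ and $1\le t\le J^{-k-1}$.*

*Proof of (b).* Each Taylor coefficient of $F$ is a fixed polynomial in finitely many of the numbers $K_n(t,mb/2)$. By (a) and (8), it converges to the corresponding coefficient of $\det(1-z\mathbb M_{n,k}^b)$. By Lemma 2 and Vitali's theorem, the convergence is uniform on every disc.

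Choose $\rho<\Lambda_{n,k}$ larger than the modulus of every other eigenvalue of $\mathbb M_{n,k}$. By Hurwitz's theorem, $F$ eventually has exactly one zero in $|z|\le\rho^{-b}$. This zero is simple and tends to $\Lambda_{n,k}^{-b}$. Therefore $\mathbb T_n$ has exactly one eigenvalue $\lambda$ with $|\lambda|\ge\rho^2$, counting multiplicity, and $|\lambda|\to\Lambda_{n,k}^2$.

On the circle $|z|=\rho^{-b}$ the function $|F|$ is bounded below, so each $\Phi_a$ is bounded above. Subtracting the pole due to $\lambda$ and applying Cauchy's estimate gives $K_n=\lambda^L+O(\rho^N)$ with a uniform constant. Since $K_n\ge0$ for all $L$, the eigenvalue $\lambda$ is positive. ∎

For $n\ge2$ all the plateaux are distinct:

$$
\binom{2n}{n}=\Lambda_{n,0}>\Lambda_{n,1}>\Lambda_{n,2}>\cdots,\qquad \lim_{k\to\infty}\Lambda_{n,k}=2^n .\tag{11}
$$

To see this, encode the constraints of order $k$ on words of length $k+2$. The resulting matrix is primitive with dominant eigenvalue $\Lambda_{n,k}$, and $\mathbb M_{n,k+1}$ is a principal submatrix of it. The submatrix is proper, since it excludes the word $+0^k-$ of Sec. IV, completed by $\tau^a=\sigma^a$ for $a>2$. The Perron–Frobenius theorem then gives the strict inequality.

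For the limit, put $r=\lfloor(k+3)/2\rfloor$. Every non-empty subset of $r$ consecutive sites has $\kappa\le k$. On such a window the $\tau$'s are therefore a permutation of the $\sigma$'s, and $2^n\le\Lambda_{n,k}\le2^n(n!)^{1/r}$. In particular $\Lambda_{1,k}=2$ for all $k$, so the average SFF does not distinguish the plateaux.

## IV. Comparison with the three-regime picture

For $n=2$, the condition $m_{\{x\}}=0$ leaves six letters. They are specified by $\sigma^1_x=\pm1$ and one of three types:

- type $0$: all four spins are equal;
- type $+$: $\sigma^1_x=\tau^1_x=-\sigma^2_x=-\tau^2_x$;
- type $-$: $\sigma^1_x=\tau^2_x=-\sigma^2_x=-\tau^1_x$.

The signs label the two pairings of the replicas, in the spirit of the pairing domains of Refs. [4,5]. If $A$ contains $a_\pm$ sites of type $\pm$, then

$$
m_A=\sigma^1_A\,[1-(-1)^{a_+}]\,[1-(-1)^{a_-}] .\tag{12}
$$

Since $\kappa(A)\ge\ell(A)-1$, with equality only for arcs, the level of a tuple is the least distance between a $+$ and a $-$. The $k$-th plateau is thus the partition function of a lattice Widom–Rowlinson model [12] with exclusion range $k$.

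To describe the crossovers as well, we introduce

$$
f_k(s)=\mathbb E\left[\frac{{\rm Si}(4s\,\chi_1\cdots\chi_{k-1})}{4s\,\chi_1\cdots\chi_{k-1}}\right],\qquad \chi_y=\frac{\eta_y\sqrt{1-\zeta_y^2}}{\sin\phi_y}.\tag{13}
$$

Here ${\rm Si}$ is the sine integral and all variables are independent. The $\eta_y$ and $\zeta_y$ are uniform on $[-1,1]$, and $\phi_y$ has density $\frac2\pi\sin^2\phi$ on $(0,\pi)$.

**Theorem 2.** *Let $p_\pm(\mu)=\mu^k(\mu-2)\mp[1+f(\mu-1)]$. In the $k$-th plateau limit, with $f=0$,*

$$
K_2(t,L)\to2^N\Big[\sum_{p_+(\mu)=0}\mu^N+\sum_{p_-(\mu)=0}\mu^N-1\Big],\tag{14}
$$

*where roots are counted with multiplicity. The growth rate $\Lambda$ in (9) tends to twice the largest real root of $p_+$.*

*For $h^{\rm e}=h^{\rm o}=Z\otimes Z$ and independent Haar-distributed $u_x,w_x$, both statements also hold when $k\geq 1$, $J\to0$ and $tJ^k\to s\in(0,\infty)$, with $f=f_k(s)$.*

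The proof is in App. D. On the plateaux, $\Lambda_{2,k}=2\mu_k$, where $\mu_k>2$ solves

$$
\mu_k^k(\mu_k-2)=1 .\tag{15}
$$

| Window | $1\ll t\ll J^{-1}$ | $J^{-1}\ll t\ll J^{-2}$ | $J^{-2}\ll t\ll J^{-3}$ | $J^{-3}\ll t\ll J^{-4}$ | Poisson |
|---|---|---|---|---|---|
| Growth rate per qubit | $6$ | $2+2\sqrt2$ | $\approx4.411$ | $\approx4.214$ | $4$ |

The first two entries account for the observations of Ref. [1]. Independent Poissonian patches of size $\xi$ have growth rate $(2\cdot4^\xi-2^\xi)^{1/\xi}$. Equating this to $2+2\sqrt2$ gives $\xi\approx3.43$, against the fitted value $3.45$. For the Ising circuit with independent Haar disorder, the whole first crossover is

$$
\Lambda\to2+f+\sqrt{8+f^2},\qquad f=\frac{{\rm Si}(4s)}{4s},\quad s=Jt .\tag{16}
$$

The third plateau, however, is not Poissonian unless $N=4$. The Poisson moments count only tuples of infinite level, and a $+$ and a $-$ can be as far apart as $L$. The second moment therefore has exactly $L+1$ distinct plateaux, and it takes the Poisson value only for $k\ge L$. The later steps are small on short chains. For $N=12$, the bracket in (14) equals $13573$ at $k=2$, while its Poisson value is $8191$.

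For large $k$, Eq. (15) gives $\mu_k=2+2^{-k}+O(k4^{-k})$. The effective patch size is then $\xi\simeq2^{k+1}\ln2$. It doubles at each step, although the range of the resolved interactions grows by only one site.

Higher moments take longer still to become Poissonian. At fixed $N$, all plateau moments have their Poisson values if and only if

$$
k\ge\max_A\kappa(A)=2N+1-\min_{1\le a\le N}\big(a+2\lceil N/a\rceil\big).\tag{17}
$$

The maximum follows from the sharp bound $\ell(A)\le N+1-\lceil N/|A|\rceil$. Sufficiency is immediate from the definition of the level. For necessity, suppose $\kappa(A)>k$ and use a parity construction as in Ref. [8]. Let the $\sigma$'s be all configurations with $\sigma_A=1$, and the $\tau$'s all those with $\sigma_A=-1$. Only $m_A$ is non-zero, so this tuple has finite level greater than $k$.

## V. Conclusions

We have obtained all moments of the SFF for generic weakly coupled qubit circuits, at finite size and in the thermodynamic limit. The exponentially enhanced fluctuations found in Ref. [1] survive without fine tuning. They decrease through an infinite sequence of universal plateaux, and in the thermodynamic limit none of these is Poissonian. For $n=1$, Theorem 1 also establishes, in the windows (6), the unique leading eigenvalue observed in Ref. [6].

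All statements are asymptotic as $J\to0$ at fixed $k$. They do not address $t\to\infty$ at fixed $J$, where the stability of MBL itself matters. The kicked Ising and next-nearest-neighbour models simulated in Ref. [1] lie outside the class (1).

## Appendix A: Normal form and selection rule

Give each bond its own coupling $J_x$. For a multi-index $d=(d_x)$, write $\mathbf J^d=\prod_xJ_x^{d_x}$ and $|d|=\sum_xd_x$. Let $\mathfrak g_d$ be the complex span of the nested commutators

$$
[P_1,[P_2,\dots,[P_{|d|-1},P_{|d|}]\dots]],
$$

where $d_x$ of the factors are assigned to bond $x$ and are non-identity Pauli strings on it.

The Jacobi identity gives $[\mathfrak g_d,\mathfrak g_{d'}]\subset\mathfrak g_{d+d'}$. Each $\mathfrak g_d$ is invariant under one-site rotations. It vanishes unless the bonds used by $d$ are connected, so its elements act on at most $|d|+1$ consecutive sites.

By the Baker–Campbell–Hausdorff formula, $\mathbb U=\mathbb U_0\exp(i\sum_d\mathbf J^dG_d)$ as a formal series, with $G_d\in\mathfrak g_d$. Suppose that $\mathbb U_0$ is non-degenerate and that $G_d$ is diagonal for $|d|<j$. For $|d|=j$, let $S_d$ be the off-diagonal solution of

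$$
\mathbb U_0^{-1}S_d\mathbb U_0-S_d=G_d-{\rm diag}\,G_d .
$$

Both $S_d$ and ${\rm diag}\,G_d$ lie in $\mathfrak g_d$, because this space is invariant under conjugation by $\mathbb U_0$. Conjugating $\mathbb U$ by $V_j=\prod_{|d|=j}e^{i\mathbf J^dS_d}$ preserves the form of the series and makes the terms of degree $j$ diagonal. With $V=V_1\cdots V_k$ we obtain

$$
V^{-1}\mathbb UV=\mathbb U_0\prod_{1\le|d|\le k}e^{i\mathbf J^dD_d}+O(|\mathbf J|^{k+1}),\qquad D_d=\sum_Ac_{d,A}\prod_{x\in A}Z_x\in\mathfrak g_d .\tag{A1}
$$

Thus $c_{d,A}$ is the coefficient of $\mathbf J^d$ in $E_A$. It is a homogeneous polynomial of degree $d_x$ in each $h_x$, with coefficients rational in the $e^{i\phi_x}$. For Hermitian $h_x$ and real couplings, $V$ is unitary. The construction applies equally to open chains.

If $c_{d,A}\neq0$, some nested commutator is a non-zero multiple of $\prod_{x\in A}Z_x$. We follow its support from the innermost factor outwards, as in the analysis of Brownian circuits [13]. A two-site Pauli string has a non-zero commutator with another string only if they anticommute at exactly one site. At its other site it either creates or removes a Pauli matrix. One-site factors leave the support unchanged.

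Start from a single site, counting the innermost factor as a creation if it acts on two sites. Suppose there are $j_+$ creations and $j_-$ removals. Then $|A|=1+j_+-j_-$. The visited sites are connected and number at most $1+j_+$, so $\ell(A)\le1+j_+$. Hence

$$
|d|\ge j_++j_-=2j_++1-|A|\ge\kappa(A).\tag{A2}
$$

This proves Lemma 1(a), with $c_{\{x\}}=\phi_x$ and $c_A=\sum_{|d|=\kappa(A)}c_{d,A}$ for $|A|\ge2$.

We also need the case of equality. There are then no one-site factors, every creation visits a new site, and the creations trace out a shortest arc $I\supset A$. Each removal leaves a permanent hole, so the bond responsible cannot be used again. A non-zero $c_{d,A}$ with $|d|=\kappa(A)$ therefore satisfies the following property.

**(E)** There is a shortest arc $I\supset A$ such that $d_x\in\{1,2\}$ on its bonds and $d_x=0$ elsewhere. The holes are matched bijectively to the bonds with $d_x=2$, each hole being an endpoint of its bond.

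## Appendix B: Absence of cancellations

Lemma 1(b) is clear for $j=0$. Let $j\ge1$ and $\Delta_j=\sum_{\kappa(A)=j}m_Ac_A$, with arbitrary coefficients $m_A$ that are not all zero.

The function $\Delta_j$ extends meromorphically to $\phi_x\in\mathbb C$ and $g_x,g'_x\in{\rm SL}(2,\mathbb C)$. If its gradient vanished on a set of positive measure, analyticity would make it constant on this connected complex space. We assume it is constant and derive a contradiction. It suffices to treat case (II), whose complexified family is contained in that of case (I).

**Reduction to one Hamiltonian.** Put $X^\pm=(X\pm iY)/2$ and $Q=X+iZ$. Since $Q^2=0$, we have $Q=q^{-1}X^+q$ for some $q\in{\rm SL}(2,\mathbb C)$.

Let $\beta_x$ be the coefficient of $X^+\otimes X^+$ in $(\gamma_x\otimes\gamma_{x+1})^{-1}h^{\rm e/o}(\gamma_x\otimes\gamma_{x+1})$. The two-body part of the interaction is a non-zero vector in an irreducible representation of ${\rm SL}(2,\mathbb C)^2$. Hence $\beta_x$ does not vanish identically, and we can fix $\gamma_x\in{\rm SL}(2,\mathbb C)$ with all $\beta_x\neq0$. Now take

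$$
g_x=\gamma_x\,{\rm diag}(s_x^{-1},s_x)\,q,\qquad s_x^2=Ry_x,\qquad R\to\infty .
$$

Then $R^{-2}h_x\to\beta_xy_xy_{x+1}\,Q\otimes Q$, up to conjugation by the matrices $e^{i\phi Z/2}$ on even bonds. In the circuit with these limiting gates, scale all $\phi_x$ and all couplings by $\eta\to0$, absorbing the prefactors into the couplings. The circuit becomes $1+i\eta\hat H+O(\eta^2)$, with

$$
\hat H=\sum_x\phi_xZ_x+\sum_xJ_xQ_xQ_{x+1}.\tag{B1}
$$

Let $\hat c_{d,A}(\phi)$ be the coefficient of $\mathbf J^d\sigma_A$ in the eigenvalues of $\hat H$. Simple eigenvalues depend analytically on the matrix, so in the successive limits

$$
\eta^{j-1}R^{-2j}c_{d,A}\to\hat c_{d,A}\prod_x(\beta_xy_xy_{x+1})^{d_x}\qquad(|d|=j).
$$

In particular $\hat c_{d,A}$ obeys (E). Constancy of $\Delta_j$ now gives

$$
\sum_{|d|=j}\Big(\prod_x\beta_x^{d_x}y_x^{d_{x-1}+d_x}\Big)\sum_{\kappa(A)=j}m_A\hat c_{d,A}=0 .
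$$

Among the multi-indices allowed by (E), the exponents $d_{x-1}+d_x$ determine $d$. If one exponent is zero, $d$ follows by recursion around the ring. Otherwise $A$ is the whole ring, and $d$ equals 1 except on a single bond, whose endpoints are the two sites with exponent 1. Therefore

$$
\sum_{\kappa(A)=j}m_A\hat c_{d,A}=0\qquad\text{for each }d\text{ with }|d|=j .\tag{B2}
$$

**Isolating one coefficient.** Fix an arc $I$ that is a shortest arc of some set with $m_A\neq0$, and number its sites from left to right. Among the sets with $m_A\neq0$ having $I$ as a shortest arc, choose $A$ with the smallest sum of hole positions. Put $d=2$ on the bond to the left of each hole, $d=1$ on the other bonds of $I$, and $d=0$ elsewhere. Then $|d|=j$.

By (E), any other set contributing to (B2) takes its holes from the endpoints of the same doubled bonds, and uses at least one left endpoint. Its sum of hole positions is smaller, so its coefficient $m$ vanishes. Thus (B2) forces $\hat c_{d,A}\equiv0$. We now show that this is false.

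**Factorisation.** Cut $I$ at the bonds with $d_x=1$. This produces clusters $C_1,\dots,C_{|A|}$, each consisting of one site of $A$ followed by $r\ge0$ holes. The last cluster has $r=0$.

Let $E_C(\epsilon,\epsilon')$ be the eigenvalue of (B1) restricted to a cluster, with fields $\epsilon Q$ and $\epsilon'Q$ added at its first and last sites. To first order, a bond $Q\otimes Q$ between two decoupled systems shifts an eigenvalue by the product of their responses to such fields. Applying this at every cut shows that the coefficient of the product of the cut couplings is

$$
\partial_{\epsilon'}E_{C_1}\Big(\prod_{1<a<|A|}\partial_\epsilon\partial_{\epsilon'}E_{C_a}\Big)\partial_\epsilon E_{C_{|A|}}\Big|_{\epsilon=\epsilon'=0}.\tag{B3}
$$

The factors depend on disjoint sets of variables. Label the sites of a cluster by $0,\dots,r$. It suffices to show that $\sigma_0J_0^2\cdots J_{r-1}^2$ has a non-zero coefficient in each factor.

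For $r=0$ we have $E_C=\sigma_0\sqrt{\phi_0^2+2i\phi_0(\epsilon+\epsilon')}$. Its first derivatives equal $i\sigma_0$ and its mixed derivative equals $\sigma_0/\phi_0$.

For $r\ge1$, work near a generic point of the hyperplane $\phi_0=\phi_r$. Absorb the fields into the one-site terms by analytic one-site conjugations. The end frequencies become $\tilde\phi_0=\phi_0+i\epsilon+O(\epsilon^2)$ and $\tilde\phi_r=\phi_r+i\epsilon'+O(\epsilon'^2)$.

Now run the construction of App. A for the Hamiltonian, with the commutator with its one-site part replacing conjugation by $\mathbb U_0$. Leave in place the terms that flip sites $0$ and $r$ oppositely and flip nothing else. No small denominator occurs, and the result is block diagonal with analytic blocks of size at most two.

By connectedness, both off-diagonal entries of a $2\times2$ block are divisible by $J_0\cdots J_{r-1}$. Call the coefficients of this monomial $T$ and $T'$. The coefficient of $J_0^2\cdots J_{r-1}^2$ in the eigenvalues of the block is then

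$$
\pm\frac{TT'}{2(\tilde\phi_0-\tilde\phi_r)}+\text{analytic terms}.\tag{B4}
$$

At zero fields, $T$ and $T'$ are unchanged if $Q=X^++X^-+iZ$ is replaced by $X$. To see this, note that they come from nested commutators using each bond once. The end sites must be flipped. Each interior site must be unflipped, so its two factors are either $X^\pm,X^\mp$ or $Z,Z$. In the second case every bond term to its left commutes with every bond term to its right, and the nested commutator vanishes.

The residue in (B4) is therefore that of the transverse-field Ising chain. Its eigenvalues are $\sum_x\sigma_x\varepsilon_x$, where the $\varepsilon_x^2$ are the eigenvalues of the Jacobi matrix with diagonal $\phi_x^2+J_{x-1}^2$ and off-diagonal $\phi_xJ_x$, with $J_{-1}=0$ [14]. Expanding the continued fraction for $\varepsilon_0^2$ shows that the coefficient of $J_0^2\cdots J_{r-1}^2$ in $\varepsilon_0$ is

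$$
\frac{\phi_0}{2(\phi_0^2-\phi_r^2)}\prod_{x=1}^{r-1}\frac{\phi_x^2}{(\phi_0^2-\phi_x^2)^2}.
$$

So the coefficient of $\sigma_0J_0^2\cdots J_{r-1}^2$ in $E_C$ has a simple pole at $\tilde\phi_0=\tilde\phi_r$ with non-zero residue. Its $\epsilon'$ derivative has a double pole, and its mixed derivative has a triple pole. Neither vanishes identically. Hence $\hat c_{d,A}\not\equiv0$, which is the required contradiction. ∎

## Appendix C: Uniform bound on the determinant

The factors of $V_j$ in App. A can be arranged in $j+1$ layers of gates, each gate acting on at most $j+1$ consecutive sites. Conjugation by $V$ therefore spreads a support by at most $r_k=\sum_{j\le k}j(j+1)$ sites. We choose $b=2(r_k+k+2)$.

**Good and bad blocks.** Divide a ring of $mb$ sites into $m$ blocks of $b$ sites, separated by odd bonds. Then $\mathbb U=(\bigotimes_B\mathbb U_B)\,\Gamma$, where $\mathbb U_B$ is the open circuit on block $B$ and $\Gamma$ is the product of the gates between blocks.

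Call a block *good* if the eigenvalues of $\mathbb U_B$ at $J=0$ are at least $\delta$ apart, and *bad* otherwise. Blocks are bad independently, with a probability $p$ that tends to zero with $\delta$. Given $R$, fix $\delta$ so that

$$
4^{nb}pR\le\tfrac12 .\tag{C1}
$$

Constants below may depend on $\delta$, $n$, $k$ and the interaction, but not on $J$, $t$ or $m$.

On a good block, Eq. (A1) and Taylor's theorem give, for all $J\le1$,

$$
V_B^\dagger\mathbb U_BV_B=\mathbb D_B(1+\mathcal E_B),\qquad\|\mathcal E_B\|\le C_1J^{k+1}.
$$

Here $\mathbb D_B$ is a product of diagonal unitaries, each acting on at most $k+1$ consecutive sites. Conjugate $\mathbb U$ by the $V_B$ of all good blocks, leaving the bad blocks untouched. Each gate of $\Gamma$ remains unitary and reaches at most $r_k+1$ sites into a good block. In particular it does not act on the $2k$ central sites.

**Cutting the trace.** In each of the $t$ periods, expand $1+\mathcal E_B$ in Pauli strings. The moduli of the coefficients sum to at most $1+4^bC_1J^{k+1}$. Let $\alpha$ specify the $t$ chosen strings and the initial $Z$ values of the $2k$ central spins.

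All other factors commute with these central $Z$ operators, so $\alpha$ fixes their values at all times. The factors of $\mathbb D_B$ that cross the middle of the block act only on central spins, and hence reduce to a phase. The Pauli strings factorise across the middle. Let $v_B(\alpha)$ be this phase times the product of the Pauli coefficients. For $t\le J^{-k-1}$,

$$
\sum_\alpha|v_B(\alpha)|\le4^k\big(1+4^bC_1J^{k+1}\big)^t\le C_2 .\tag{C2}
$$

For fixed labels $\alpha$, the trace factorises over segments running from the middle of one good block to the middle of the next. A segment of $lb$ sites contributes the trace of a projector times a product of unitaries. Its modulus is at most $2^{lb}$, whatever resonances the segment contains.

**Averaging.** Take $n$ copies of the trace and $n$ conjugate copies. Let $\psi$ collect the disorder in a good block and its $2n$ labels. Define a complex measure $\nu$ on these data as the disorder law restricted to good blocks, multiplied by the $n$ weights $v_B$ and the $n$ conjugate weights. By (C2), its total variation satisfies $\|\nu\|\le C_2^{2n}$.

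Let $\mathcal G_l(\psi,\psi')$ be the product of the $2n$ segment traces, integrated over the event that the $l-1$ intermediate blocks are bad. Then $|\mathcal G_l|\le4^{nbl}p^{l-1}$. Summing over the positions of the good blocks gives

$$
K_n(t,mb/2)=K_m^{\rm bad}+\sum_{q\ge1}\frac mq\sum_{l_1+\dots+l_q=m}\int\prod_{j=1}^q\mathcal G_{l_j}(\psi_j,\psi_{j+1})\,\nu({\rm d}\psi_j),\tag{C3}
$$

with $\psi_{q+1}=\psi_1$. The factor $m/q$ accounts for the $m$ positions and the $q$ choices of a distinguished good block. The term with no good block obeys $|K_m^{\rm bad}|\le(4^{nb}p)^m$.

Put $\mathcal G=\sum_lz^l\mathcal G_l$. By (C1), $|\mathcal G|\le\gamma:=2\cdot4^{nb}R$ for $|z|\le R$. Insert (C3) in $F(z)=\exp[-\sum_mz^mK_n(t,mb/2)/m]$. For small $z$, the cycle decomposition of permutations yields Fredholm's series [15]:

$$
F(z)=e^{-\sum_mz^mK_m^{\rm bad}/m}\,\mathcal D[\mathcal G],\qquad
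\mathcal D[\mathcal G]=\sum_{q\ge0}\frac{(-1)^q}{q!}\int\det[\mathcal G(\psi_j,\psi_{j'})]_{j,j'=1}^q\prod_{j=1}^q\nu({\rm d}\psi_j).\tag{C4}
$$

Hadamard's inequality bounds each determinant by $q^{q/2}\gamma^q$. The series therefore converges uniformly on $|z|\le R$, and (C4) holds there by analyticity. Using (C1) for the prefactor, we obtain

$$
|F(z)|\le2\sum_{q\ge0}\frac{q^{q/2}}{q!}\big(\gamma C_2^{2n}\big)^q<\infty ,
$$

independently of $J$ and $t$.

**Other lengths.** For a ring of $mb+2a$ sites, add one short block of $2a$ sites and leave it untouched. If a good block exists, the short block lies in exactly one segment. It has $l$ possible positions in a segment with $l-1$ full bad blocks.

Let $\mathcal G'_l$ be the kernel of that segment, summed over these positions. Then $|\mathcal G'_l|\le l\,4^{nb(l+1)}p^{l-1}$, so $\mathcal G'=\sum_lz^l\mathcal G'_l$ is uniformly bounded on the disc. The configurations containing a good block contribute to $\Phi_a$ the amount

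$$
\sum_{q\ge1}\int\mathcal G'(\psi_1,\psi_2)\,\mathcal G(\psi_2,\psi_3)\cdots\mathcal G(\psi_q,\psi_1)\prod_j\nu({\rm d}\psi_j)
=-\frac{\partial_\epsilon\mathcal D[\mathcal G+\epsilon\mathcal G']\big|_{\epsilon=0}}{\mathcal D[\mathcal G]} .
$$

The numerator is uniformly bounded by Hadamard's inequality and Cauchy's estimate in $\epsilon$. The denominator cancels on multiplication by $F$. The configurations with no good block contribute a geometric series, which is bounded by (C1). This proves Lemma 2. ∎

## Appendix D: The second moment

We first treat the crossover $tJ^k\to s$ in the Ising circuit. By the proof of Theorem 1(a), tuples of level below $k$ contribute 0 and those of level above $k$ contribute 1. A tuple of level $k$ contributes $\mathbb E\,e^{is\Delta_k}$.

Call an arc a *wall* if it has $k$ bonds, ends of types $+$ and $-$, and an interior of type $0$. By (12), $\Delta_k=4\sum_{\text{walls }A}\sigma_A^1c_A$. A tuple of level $k$ exists only if $k\le L$, so no wall covers the ring.

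For independent Haar disorder, $h_x=(\mathbf a_x\cdot\mathbf P)\otimes(\mathbf b_{x+1}\cdot\mathbf P)$ with $\mathbf P=(X,Y,Z)$. The $\mathbf a_x$ and $\mathbf b_x$ are uniform unit vectors, the $\phi_x$ have density $\frac2\pi\sin^2\phi$, and all are independent.

By (E), the coupling of a wall $A=\{0,\dots,k\}$ is of first order in each of its bonds. It therefore factorises as in (B3), with one-site kicks in place of the fields:

$$
c_A=a_0^z\,\chi_1\cdots\chi_{k-1}\,b_k^z .
$$

Here $\chi$ is the mixed derivative at zero of the eigenphase of $e^{i\phi Z}e^{i\epsilon\,\mathbf a\cdot\mathbf P}e^{i\epsilon'\mathbf b\cdot\mathbf P}$, with the two kicks in the opposite order on alternate sites. Half the trace of this matrix is the cosine of the eigenphase. Expanding it gives

$$
\chi\sin\phi=\cos\phi\;\mathbf a^\perp\!\cdot\mathbf b^\perp\mp\sin\phi\,(\mathbf a\times\mathbf b)^z ,
$$

where $\perp$ denotes projection onto the $xy$ plane. The right-hand side is $|\mathbf a^\perp|$ times the component of $\mathbf b$ along a unit vector determined by $\mathbf a$ and $\phi$. That component is uniform on $[-1,1]$, so $\chi$ has the law stated in (13).

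Two walls can meet only at endpoints, where one uses $\mathbf a$ and the other $\mathbf b$. Their couplings are therefore independent, and each has a symmetric law. Integrating over $a_0^z$ and $b_k^z$ shows that each wall has weight $\mathbb E\cos(4sc_A)=f_k(s)$, which lies in $(0,1)$.

We can now count both limits together, taking $f=0$ on the plateaux and $f=f_k(s)$ at the crossovers. Consecutive non-zero sites of equal sign have weight 1. If their signs are opposite and their distance is $l$, their weight $e_l$ is $0$ for $l<k$, $f$ for $l=k$, and $1$ for $l>k$. Summing over the signs around the ring gives $K_2\to2^NY_N$, where

$$
Y_N=1+\sum_{q\ge1}\frac Nq\sum_{l_1+\dots+l_q=N}\Big[\prod_j(1+e_{l_j})+\prod_j(1-e_{l_j})\Big].
$$

With $W_\pm(z)=\sum_{l\ge1}(1\pm e_l)z^l$, it follows that

$$
e^{-\sum_Nz^NY_N/N}=(1-z)(1-W_+)(1-W_-),\qquad(1-z)(1-W_\pm)=z^{k+1}p_\pm(1/z).
$$

This proves (14). The term $-1$ in that formula cancels a root $\mu=1$ of $p_-$.

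Finally, $W_+$ has positive coefficients and $W_+(1/2)>1$. Hence $1-W_+$ has a simple zero $z_0\in(0,1/2)$ and no other zero in $|z|\le z_0$. On this disc $|W_-(z)|<W_+(z_0)=1$. Thus $1/z_0$ is the largest real root of $p_+$, and it strictly dominates all other roots in modulus. Lemma 2 applies in both limits, so the proof of Theorem 1(b) gives $\Lambda\to2/z_0$. ∎
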